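\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\bb}{\textrm{b}}
\newcommand{\ff}{\textrm{f}}
\newcommand{\HT}{H_\textrm{T}}
\newcommand{\HF}{H_\textrm{FBH}}
\newcommand{\Hc}{H_\textrm{comp}}

\begin{document}

\title{Programmable ultracold atomic gases in optical lattices: Universality of Fermi-Bose mixtures in arbitrarily weak potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a static on-site potential suffices to turn a Fermi-Bose mixture on the square lattice into a universal quantum simulator. The tunneling, the boson-boson repulsion and the boson-fermion interaction are uniform and may have any fixed nonzero values, and the potential may be bounded by any fixed positive number. For every Hamiltonian of $n$ fermionic modes with real hoppings and density-density couplings, of any range and sign, we construct a potential for which the low energy sector of the mixture reproduces that Hamiltonian. For inverse polynomial accuracy the lattice has side $O(n\ln n)$, and the energy unit is inverse polynomial. Spin glasses with independent couplings, classical or quantum, are special cases. It follows that the ground state energy problem of the mixture is QMA-complete for each such choice of the couplings.
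\end{abstract}
\maketitle

\section{Introduction}

\subsection{Disordered Fermi-Bose mixtures}

When bosons and fermions interact strongly in an optical lattice, each fermion binds to bosons or to bosonic holes. The resulting {\it composite fermions} tunnel and interact between nearest neighbors \cite{lewen,kuklov}. Sanpera {\it et al.} \cite{sanpera} and Ahufinger {\it et al.} \cite{ahufinger} calculated, to second order in the tunneling, how an inhomogeneous potential changes these couplings. They proposed to use this control to reach Fermi glasses, percolating systems and spin glasses.

That analysis requires strong coupling and has no error bound. It yields only nearest neighbor couplings, and these cannot be chosen freely. In the cases studied in Ref.~\cite{ahufinger}, the roughly $2N$ bonds of a square lattice are functions of $N$ site energies, so the independent Gaussian couplings used there to discuss spin glasses are an additional approximation. This leaves open which Hamiltonians a potential can really produce.

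\subsection{Quantum simulators and Hubbard models}

Cubitt, Montanaro and Piddock showed that some spin models in 2D are {\it universal}: their low energy sectors reproduce all local Hamiltonians \cite{cmp}. Zhou and Aharonov made the overhead polynomial for targets of any connectivity \cite{zhou} (see also \cite{apel}). In these constructions, and in those that avoid strong interactions \cite{cao}, the couplings between the spins are designed one by one.

For itinerant particles the closest results concern the hardness of the ground state energy for QMA, the quantum analog of NP. Schuch and Verstraete proved it for the 2D Fermi-Hubbard model with a site-dependent magnetic field and an interaction that grows with the system size \cite{schuch}. O'Gorman {\it et al.} removed the field at the cost of an arbitrary weighted hopping graph, again with a growing interaction \cite{ogorman}. Childs, Gosset and Webb treated the Bose-Hubbard model at fixed interaction, with the problem encoded in the graph \cite{cgw}. A recent preprint reports hardness for continuum electrons in 3D, with Coulomb forces and adjustable nuclei \cite{openai}. Universality of Hubbard systems under time-dependent control is also known \cite{hu,calliari}.

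Here the lattice is a plain square, nothing depends on time, and the ratios of the tunneling, the interactions and the bound on the potential are fixed in advance. To our knowledge, neither universality nor QMA-hardness has been established for a Hubbard model under these conditions.

\subsection{Plan of the paper}

Our goal is to show that the potential alone gives full control over the low energy Hamiltonian. Section~\ref{sec:result} states this precisely. In section~\ref{sec:comp} we derive the composite Hamiltonian without a strong coupling assumption, using distant shallow wells. In section~\ref{sec:wires} we show that site energies for the composites generate arbitrary couplings. Spin glasses and complexity are the subject of section~\ref{sec:glass}, section~\ref{sec:exp} deals with detection and limitations, and section~\ref{sec:concl} concludes. The technical estimates are proved in the appendices.

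\section{Fermi-Bose mixtures as universal simulators}
\label{sec:result}

We consider $N_\bb$ bosons and $N_\ff$ spinless fermions on a square $\Lambda\subset\mathbb{Z}^2$ with open boundaries. The Fermi-Bose Hubbard Hamiltonian is
\begin{equation}
\HF=-J\sum_{\langle xy\rangle}\big(b_x^\dagger b_y+f_x^\dagger f_y+h.c.\big)
+\sum_x\Big[\frac V2 n^\bb_x(n^\bb_x-1)+Un^\bb_xn^\ff_x-\mu^\bb_xn^\bb_x-\mu^\ff_xn^\ff_x\Big].
\label{FBH}
\end{equation}
The target is a system of $N_\textrm{T}$ fermions in $n$ modes $A_\alpha$, with $\nu_\alpha=A^\dagger_\alpha A_\alpha$ and arbitrary real coefficients:
\begin{equation}
\HT=\sum_{\alpha<\beta}\Big[-d_{\alpha\beta}\big(A_\alpha^\dagger A_\beta+h.c.\big)+K_{\alpha\beta}\nu_\alpha\nu_\beta\Big]+\sum_\alpha\overline\mu_\alpha\nu_\alpha .
\label{target}
\end{equation}
This is the form of the effective Hamiltonian of Ref.~\cite{ahufinger}, but now all pairs are coupled and all coefficients are free. Let $0<\epsilon\le1$ be the required accuracy, and let $X\ge2$ be an upper bound on $n$, on $1/\epsilon$, and on the moduli of the coefficients.

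\paragraph*{Main result -}
{\it Fix $J>0$, $V>0$, $U\neq0$ and $W>0$. There is a constant $C$, depending only on these four numbers, with the following property. For every target and every $\epsilon$ there exist a square of side at most $Cn\ln X$, atom numbers $N_\bb,N_\ff$, potentials with $|\mu_x^{\bb,\ff}|\le W$, an offset $E_0$, an energy unit $s\ge X^{-C}$, and isometries $\E,\tilde\E$ from the target space to that of the mixture, such that the range of $\tilde\E$ is spanned by the lowest eigenstates of $\HF$ and}
\begin{equation}
\Big\|\tilde\E^\dagger\,\frac{\HF-E_0}{s}\,\tilde\E-\HT\Big\|\le\epsilon,\qquad \|\tilde\E-\E\|\le\epsilon .
\label{main}
\end{equation}
{\it All other eigenvalues of $(\HF-E_0)/s$ exceed $\|\HT\|+1/\epsilon$. The encoding $\E$ is explicit, and maps $\nu_\alpha$ to the number of fermionic atoms (fermionic holes if $U<0$) in a region $\Lambda_\alpha$, these regions being disjoint. For rational data, the potentials, $s$ and $E_0$ can be computed in time polynomial in $X$.}

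It is enough to treat $U>0$. Indeed, $f_x\to(-1)^{x_1+x_2}f_x^\dagger$ preserves the tunneling, reverses the signs of $U$ and $\mu^\ff$, sends $N_\ff$ to $|\Lambda|-N_\ff$, and otherwise adds a constant at fixed $N_\bb$.

The proof is a chain of reductions. We say that $H$ {\it reproduces} $H'>0$ with accuracy $\delta$ if $H>0$ and
\begin{equation}
\|H^{-1}-\E H'^{-1}\E^\dagger\|\le\delta
\label{repr}
\end{equation}
for an isometry $\E$. Along a chain the isometries compose and the accuracies add. Every link uses the same criterion, proved in Appendix~\ref{app:crit}. Let $H'\ge1$, $Q=1-\E\E^\dagger$ and $\delta\le1/4$. If a linear map $\Psi$ and a number $\Delta\ge1/\delta$ satisfy
\begin{equation}
\|\Psi-\E\|\le\delta,\qquad\|\Psi^\dagger H\Psi-H'\|\le\delta,\qquad QHQ\ge\Delta Q,\qquad\|QH\Psi\|^2\le\delta^2\Delta,
\label{crit}
\end{equation}
then $H$ reproduces $H'$ with accuracy $11\delta$.

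We shift $\HT$ by a constant so that $2\le\HT\le\Gamma$, with $\Gamma$ polynomial in $X$. Every Hamiltonian in the chain is then at least 1, as long as the total accuracy is below $1/2$. Appendix~\ref{app:crit} also shows that total accuracy $X^{-C_*}$, with a suitable absolute constant $C_*$, implies the spectral statements above.

\section{Composite fermions at arbitrary coupling}
\label{sec:comp}

The middle link of the chain is the Hamiltonian of composites on an $L\times L$ lattice with $N=L^2$ sites, $L=4n+3$:
\begin{equation}
\Hc=-\lambda^2\sum_{\langle ij\rangle}\big(F_i^\dagger F_j+h.c.\big)+\kappa\lambda^2\sum_{\langle ij\rangle}M_iM_j+\sum_iv_iM_i+v_0,
\qquad M_i=F_i^\dagger F_i .
\label{Hc}
\end{equation}
The number $\lambda\ge1$ sets the unit of energy. In this section we obtain (\ref{Hc}) with adjustable $v_i$ and with some $\kappa\neq0$.

\subsection{The strong coupling regime}
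\label{sec:strong}

We first recall the known case of small $J$ \cite{lewen}. With one atom on every site, $F_i=b_i^\dagger f_i$ are fermionic operators. Suppose that a bond has energy $e_{\bb\bb}$, $e_{\bb\ff}$ or $e_{\ff\ff}$ according to its two atoms, and that a boson and a fermion exchange places with amplitude $-d$. Up to a constant the Hamiltonian is then
\begin{equation}
H_\textrm{pair}=-d\sum_{\langle ij\rangle}\big(F_i^\dagger F_j+h.c.\big)+K\sum_{\langle ij\rangle}M_iM_j+(e_{\bb\ff}-e_{\bb\bb})\sum_iz_iM_i,
\qquad K=e_{\bb\bb}+e_{\ff\ff}-2e_{\bb\ff},
\label{pair}
\end{equation}
where $z_i$ is the number of neighbors of $i$. Second order perturbation theory gives $e_{\bb\bb}=-4J^2/V$, $e_{\ff\ff}=0$ and $-e_{\bb\ff}=d=2J^2/U$, so that $\kappa=K/d=2(1-U/V)$. We get $s\Hc$, up to a constant, by taking $s=d/\lambda^2$, $\mu_i^\ff=0$ and $\mu_i^\bb=sv_i-z_i(e_{\bb\ff}-e_{\bb\bb})$.

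If $\Psi$ denotes the states corrected to first order in $J$, the error in the energy is $O(J^3)$, the residual is $O(J^2)$, and the gap is $\min(U,V)-O(J)$. After division by $s$, the criterion (\ref{crit}) holds with $\delta=O(J)$, up to factors polynomial in $N$, $\lambda$ and the $v_i$. Thus $J$ has to decrease with the size of the system, and $U=V$ is excluded. We now remove both restrictions.

\subsection{Shallow wells}

Let $h_0$ be the tunneling operator of one atom on $\mathbb{Z}^2$, with spectrum $[-4J,4J]$. A well of depth $D$ at the origin binds a state of energy $E(D)<-4J$ when
\begin{equation}
D\int\frac{d^2k}{(2\pi)^2}\,\frac1{-2J(\cos k_1+\cos k_2)-E}=1 .
\end{equation}
The integral diverges at the band edge, so there is exactly one solution for every $D>0$. The normalized bound state $\phi$ is positive and has the symmetries of the lattice. Define $\gamma(D)>0$ by $E=-2J(1+\cosh\gamma)$. Since $dE/dD=-\phi(0)^2$, we have $d\gamma/dD>0$. Moreover,
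\begin{equation}
\phi(x)\le e^{-\gamma|x|}
\label{decay}
\end{equation}
with the Euclidean norm. To see this, note that $|k|=\gamma$ implies $\cosh k_1+\cosh k_2\le1+\cosh\gamma$, and hence $(h_0-E)e^{-k\cdot x}\ge0$. The maximum principle gives $\phi(x)\le\phi(0)e^{-k\cdot x}$, and we take $k$ parallel to $x$.

We place $N$ wells on an $L\times L$ grid of spacing $\ell$, load $N$ atoms, and from now on use $i,j$ for the wells. The two species see slightly different depths,
\begin{equation}
\{D_\bb,D_\ff\}=\{D_1,D_2\},\qquad D_1=W/2,\qquad D_2=W/2+J\ell^{-1/4}.
\label{depths}
\end{equation}
Which species sees which depth is decided below. The decay rates obey $C^{-1}\ell^{3/4}\le(\gamma_2-\gamma_1)\ell\le C\ell^{3/4}$. The small parameter is $\tau=e^{-\gamma_1\ell}$, and we write
\begin{equation}
Y\preceq\tau^a\qquad\textrm{if}\qquad\|Y\|\le X^Ce^{C\ell^{3/4}}\tau^a .
\end{equation}
Here and below $C$ and $\eta$ denote positive constants, large and small respectively, that depend only on $J,U,V,W$. At the very end we shall take $\ell=\lceil C_0\ln X\rceil$ with $C_0$ large. Any quantity $\preceq\tau^\eta$ is then smaller than a prescribed power of $1/X$.

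\subsection{Two atoms in two wells}
\label{sec:two}

Consider two distinguishable atoms on $\mathbb{Z}^2$, with contact repulsion $u\in\{U,V\}$, in the presence of only two neighboring wells. The first atom sees depth $D'$ and the second $D''$, both in $\{D_1,D_2\}$. We measure energies from $E(D')+E(D'')$. Appendix~\ref{app:two} shows that there are two low levels, $e_0(D',D'';u)$ and $e_1(D',D'';u)$, which are even and odd under the reflection that exchanges the wells. If $\gamma_-\le\gamma_+$ are the decay rates of the two atoms, then
\begin{equation}
|e_0|,\,|e_1|\le\ell^Ce^{-2\gamma_-\ell},\qquad e_1-e_0\ge e^{-2\gamma_+\ell-C\sqrt\ell}.
\label{twobounds}
\end{equation}
No expansion in $J/u$ is involved. We define
\begin{equation}
e_{\bb\bb}=e_0(D_\bb,D_\bb;V),\qquad e_{\ff\ff}=e_1(D_\ff,D_\ff;V),\qquad e_{\bb\ff}\mp d=e_{0,1}(D_\bb,D_\ff;U),
\label{pairdef}
\end{equation}
and $K$ as in (\ref{pair}). The repulsion $V$ in $e_{\ff\ff}$ is a convenience, since it does not act on an antisymmetric wave function.

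We must exclude a cancellation in $K$. It occurs exactly for $U=V$ and equal depths, where the mixture is supersymmetric \cite{yu}. Let $K_{12}$ be the value of $K$ for $(D_\bb,D_\ff)=(D_1,D_2)$, and $K_{21}$ the value for the opposite assignment. The energy $e_{\bb\ff}$ is the same in both cases, because they differ only by a relabeling of the two atoms. Therefore
\begin{equation}
K_{21}-K_{12}=(e_1-e_0)(D_1,D_1;V)-(e_1-e_0)(D_2,D_2;V)\ge\tfrac12\tau^2e^{-C\sqrt\ell}.
\end{equation}
We used (\ref{twobounds}) and $(\gamma_2-\gamma_1)\ell\gg\sqrt\ell$. Choosing the assignment with the larger $|K|$, we obtain for $\kappa=K/d$
\begin{equation}
d\preceq\tau^2,\qquad1/d\preceq\tau^{-2},\qquad|\kappa|+1/|\kappa|\preceq1 .
\label{kappa}
\end{equation}

\subsection{Composites in an array of wells: effective Hamiltonian}

Let $\Lambda$ contain the array with a margin $2\ell$, so that its side is $(4n+6)\ell+1$. Let $\hat\phi_i$ be the bound state of well $i$, cut off at distance $\ell/4$ and normalized. The isometry $\E$ puts a fermion in $\hat\phi_i$ if $M_i=1$, and a boson if $M_i=0$. Let $H_\textrm{wells}$ be (\ref{FBH}) with the wells (\ref{depths}), minus $N_\bb E(D_\bb)+N_\ff E(D_\ff)$. Appendices~\ref{app:gap} and \ref{app:many} provide a constant $\Delta_0>0$ and a map $\Psi$ with
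\begin{equation}
\Psi-\E\preceq\tau^\eta,\qquad H_\textrm{wells}\Psi\preceq\tau^{1+\eta},\qquad\Psi^\dagger H_\textrm{wells}\Psi-H_\textrm{pair}\preceq\tau^{2+\eta},\qquad QH_\textrm{wells}Q\ge\frac{\Delta_0}{2N}Q .
\label{wells}
\end{equation}
Here $H_\textrm{pair}$ is (\ref{pair}), including its constant, with the values (\ref{pairdef}). This is a quantitative version, for the mixture, of Herring's picture of exchange between distant atoms \cite{herring}.

Now let $\Hc\ge1$ be given, with $\kappa=K/d$ and $\lambda,v_i,v_0\preceq1$. We put $s=d/\lambda^2$ and add $\sum_iy_in_i^\ff$ at the wells, where
\begin{equation}
\hat\phi^\ff(0)^2\,y_i=sv_i-z_i(e_{\bb\ff}-e_{\bb\bb}).
\label{program}
\end{equation}
This term is $\preceq\tau^2$. In its expectation value we may thus replace $\Psi$ by $\E$, at a cost $\preceq\tau^{2+\eta}$, which gives $\hat\phi^\ff(0)^2\sum_iy_iM_i$. With the appropriate $E_0$, the operator $H=(\HF-E_0)/s$ and the number $\Delta=\Delta_0/(4Ns)$ satisfy
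\begin{equation}
\Psi^\dagger H\Psi-\Hc\preceq\tau^\eta,\qquad QHQ\ge\Delta Q,\qquad1/\Delta\preceq\tau^2,\qquad\|QH\Psi\|^2/\Delta\preceq\tau^{2\eta}.
\end{equation}
By (\ref{crit}), {\it the mixture reproduces $\Hc$ with accuracy $\preceq\tau^\eta$}. The potentials vanish away from the wells, and for large $\ell$ they are smaller than $W$.

\section{Composites in inhomogeneous lattices: arbitrary couplings}
\label{sec:wires}

We now show that, for any $\kappa\neq0$, the $v_i$ can be chosen so that $\Hc$ reproduces $\HT$. In this section $O(\lambda^a)$ means bounded in norm by $\lambda^a$ times an absolute power of $X(|\kappa|+1/|\kappa|)$. Each target mode will be the zero mode of a wire, like the line states of flat bands \cite{bergman}. The triangular arrangement of the wires is borrowed from embeddings of classical optimization problems \cite{choi,nguyen}, and the use of mediating sites from perturbation gadgets \cite{oliveira}.

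\subsection{A lattice with three types of sites}

We label the sites by $\{1,\dots,4n+3\}^2$. Wire $\alpha$ runs horizontally from $(1,4\alpha)$ to $(4\alpha,4\alpha)$, and then vertically to $(4\alpha,4n+3)$. Two wires $\alpha<\beta$ meet only at the {\it center} $(4\alpha,4\beta)$. We call the four sites $(4\alpha\pm1,4\beta\pm1)$ the {\it corners} of this crossing. There are three types of sites:
\begin{itemize}
\item {\it Active sites} $a$ are the sites of the wires with odd coordinate sum. Each wire has $m=2n+2$ of them, which we denote in order by $(\alpha,1),\dots,(\alpha,m)$.
\item {\it Connectors} $c$ are the other sites of the wires, together with the corners.
\item {\it Blocked sites} are all the remaining ones.
\end{itemize}
Connectors have even coordinate sum, so every bond between unblocked sites joins a connector to an active site. A center has $z_c=4$ active neighbors. A corner has two, one on each of the crossing wires. Any other connector, which we call {\it plain}, has two consecutive ones on its own wire. We set
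\begin{equation}
G_c=\sum_{a\sim c}F_a,\qquad N_c=\sum_{a\sim c}M_a,
\end{equation}
where the sums run over the active neighbors of $c$.

\subsection{Elimination of blocked sites and connectors}

\paragraph*{Blocked sites -}
These get the energy $v_i=\lambda^5$, while all other terms of $\Hc$ will be $O(\lambda^3)$. Let $H_\textrm{g}$ be the compression of $\Hc$ to the states with empty blocked sites, and let $\Psi=\E$ be the inclusion. Then $\Delta=\lambda^5-O(\lambda^3)$ and $Q\Hc\Psi=O(\lambda^2)$. Hence $\Hc$ reproduces $H_\textrm{g}$ with accuracy $O(\lambda^{-1/2})$.

\paragraph*{Connectors -}
Let $g_c$, $r_c$ and $u_a$ be real parameters of size $O(1)$, with $|g_c|\ge1$. We keep a connector filled ($o_c=1$) if $g_c>0$, and empty ($o_c=0$) if $g_c<0$. This is achieved by the site energy
\begin{equation}
v_c=-\frac{\lambda^4}{\lambda g_c+r_c-2\kappa o_cg_c^2}.
\label{vc}
\end{equation}
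We choose the energies of the active sites and $v_0$ so that $H_\textrm{g}=H_0+T+I+h$, where
\begin{eqnarray}
&&H_0=\sum_cv_c(M_c-o_c),\qquad T=-\lambda^2\sum_c\big(F_c^\dagger G_c+h.c.\big),\qquad I=\kappa\lambda^2\sum_c(M_c-o_c)N_c,\nonumber\\
&&h=2\lambda\sum_{\textrm{centers}}g_cN_c+\kappa\sum_co_cz_cg_c^2N_c+\sum_au_aM_a+\textrm{const}=O(\lambda).
\label{split}
\end{eqnarray}
Explicitly, $v_a$ is the coefficient of $M_a$ in $h$, minus $\kappa\lambda^2\sum_{c\sim a}o_c$. The number of composites is $N_\textrm{T}+\sum_co_c$.

For large $\lambda$ we have $H_0\ge0$. Its kernel consists of the states with all $M_c=o_c$, and its gap is at least $\lambda^3/O(1)$. Let $\E$ map the states of $N_\textrm{T}$ composites on the active sites onto this kernel, and take
\begin{equation}
\Psi=\E+\Psi_1,\qquad\Psi_1=-H_0^{-1}T\E=O(\lambda^{-1}).
\end{equation}
Then $QH_\textrm{g}\Psi=Q(T+I+h)\Psi_1=O(\lambda)$ and $\Delta\ge\lambda^3/O(1)$. In $\Psi_1$ exactly one connector is excited. Since $T$ changes the number of excited connectors by one, $\Psi_1^\dagger T\Psi_1=0$. Also $\Psi_1^\dagger h\Psi_1=O(\lambda^{-1})$, and so
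\begin{equation}
\Psi^\dagger H_\textrm{g}\Psi=h-\E^\dagger TH_0^{-1}T\E+\Psi_1^\dagger I\Psi_1+O(\lambda^{-1}).
\end{equation}
The two middle terms are sums over single connectors, with contributions
\begin{equation}
-\frac{\lambda^4}{v_c}G_c^\dagger G_c+\frac{\kappa\lambda^6}{v_c^2}G_c^\dagger N_cG_c\quad(o_c=0),\qquad\quad
\frac{\lambda^4}{v_c}G_cG_c^\dagger-\frac{\kappa\lambda^6}{v_c^2}G_cN_cG_c^\dagger\quad(o_c=1).
\end{equation}
From $\{G_c,G_c^\dagger\}=z_c$ and $[N_c,G_c^\dagger]=G_c^\dagger$ we find
\begin{equation}
-G_cN_cG_c^\dagger=G_c^\dagger N_cG_c+2G_c^\dagger G_c-z_c(N_c+1).
\end{equation}
Furthermore, $\lambda^6/v_c^2=g_c^2+O(\lambda^{-1})$. The terms containing $o_c$ in (\ref{vc}) and in $h$ cancel the extra terms of the filled connectors. We conclude that $\Psi^\dagger H_\textrm{g}\Psi=\lambda H_\textrm{wire}+H_1+O(\lambda^{-1})$, with
\begin{eqnarray}
H_\textrm{wire}&=&\sum_cg_cG_c^\dagger G_c+2\sum_{\textrm{centers}}g_cN_c,\\
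H_1&=&\kappa\sum_cg_c^2\,G_c^\dagger N_cG_c+\sum_cr_cG_c^\dagger G_c+\sum_au_aM_a+\textrm{const}.
\end{eqnarray}
Thus $H_\textrm{g}$ reproduces $\lambda H_\textrm{wire}+H_1$ with accuracy $O(\lambda^{-1/2})$. The induced tunneling is odd in $g_c$ and the induced interaction is even. This allows us to cancel the first and keep the second.

\subsection{Wires and crossings}

We take $g_c=1$ on the plain connectors. At the crossing of $\alpha$ and $\beta$ we take $g_c=g_{\alpha\beta}\ge1$ on the center and $g_c=-g_{\alpha\beta}$ on the four corners. At the center $G_c=G'+G''$, where $G'$ contains the two sites of wire $\alpha$ and $G''$ those of wire $\beta$. The corners give
\begin{equation}
\sum_{\textrm{corners }c'}G_{c'}^\dagger G_{c'}=2N_c+\big(G'^\dagger G''+h.c.\big).
\end{equation}
The whole crossing therefore contributes $g_{\alpha\beta}(G'^\dagger G'+G''^\dagger G'')$ to $H_\textrm{wire}$, and the two wires decouple exactly:
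\begin{equation}
H_\textrm{wire}=\sum_\alpha\sum_{k=1}^{m-1}w_{\alpha k}\,(F_{\alpha,k}+F_{\alpha,k+1})^\dagger(F_{\alpha,k}+F_{\alpha,k+1}),\qquad w_{\alpha k}\ge1 .
\end{equation}
Up to alternating signs, the one-particle operator of a wire is the Laplacian of a path with weights at least 1. It has a single zero mode,
\begin{equation}
A_\alpha=\frac1{\sqrt m}\sum_{k=1}^m(-1)^kF_{\alpha,k},
\end{equation}
and a gap of at least $2-2\cos(\pi/m)\ge4/m^2$. The kernel of $H_\textrm{wire}$ is thus the target space. With $\Psi=\E$ its inclusion, (\ref{crit}) shows that $\lambda H_\textrm{wire}+H_1$ reproduces $\E^\dagger H_1\E$ with accuracy $O(\lambda^{-1/2})$.

Because $H_1$ is normally ordered, $\E^\dagger H_1\E$ is obtained by the substitution $F_{\alpha,k}\to(-1)^kA_\alpha/\sqrt m$. This gives $G_c\to0$ on centers and plain connectors. For a corner with neighbors $a,a'$ we have
\begin{equation}
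G_c^\dagger N_cG_c=2M_aM_{a'}\to\frac2{m^2}\nu_\alpha\nu_\beta,\qquad
G_c^\dagger G_c\to\frac1m\Big[\nu_\alpha+\nu_\beta+\sigma_c\big(A_\alpha^\dagger A_\beta+h.c.\big)\Big],
\end{equation}
where $\sigma_c$ is the product of the signs $(-1)^k$ of $a$ and $a'$. We let $r_c=r_{\alpha\beta}$ on one corner of each crossing, $r_c=0$ elsewhere, and $u_a=u_\alpha$ on wire $\alpha$. With the appropriate constant, $\E^\dagger H_1\E=\HT$ for
\begin{equation}
g_{\alpha\beta}^2=\frac{m^2K_{\alpha\beta}}{8\kappa},\qquad r_{\alpha\beta}=-\sigma_c\,m\,d_{\alpha\beta},\qquad u_\alpha=\overline\mu_\alpha-\frac1m\sum_{\beta\neq\alpha}r_{\alpha\beta}.
\label{dictionary}
\end{equation}
We need $g_{\alpha\beta}\ge1$, which seems to restrict the sign of $K_{\alpha\beta}$. However, $\sum_{\alpha<\beta}\nu_\alpha\nu_\beta=N_\textrm{T}(N_\textrm{T}-1)/2$ is a constant. Before using (\ref{dictionary}) we may therefore add $X\,\textrm{sgn}\,\kappa+8\kappa/m^2$ to every $K_{\alpha\beta}$, and the condition is met.

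\subsection{Choice of the parameters}

Altogether, $\Hc$ reproduces $\HT$ with accuracy $O(\lambda^{-1/2})$. This is below $X^{-C_*}/2$ if $\lambda$ is a large absolute power of $X(|\kappa|+1/|\kappa|)$. By (\ref{kappa}) we then have $\lambda,v_i,v_0\preceq1$, as section~\ref{sec:comp} requires. None of the constants in these bounds depends on $\ell$. We can thus fix $C_0$ in $\ell=\lceil C_0\ln X\rceil$ so that the mixture reproduces $\Hc$ with accuracy $X^{-C_*}/2$. The side of $\Lambda$ is at most $Cn\ln X$, and $s=d/\lambda^2\ge X^{-C}$. The region $\Lambda_\alpha$ is the union of the discs of radius $\ell/4$ around the active wells of wire $\alpha$.

The potentials are given by (\ref{depths}), (\ref{program}), (\ref{vc}), (\ref{split}) and (\ref{dictionary}). Their only inputs that are not explicit are the one-atom bound states and the two-atom levels (\ref{pairdef}). These are needed up to errors $\preceq\tau^{2+\eta}$ in the energies and $\preceq\tau^\eta$ in $\hat\phi(0)$. By (\ref{decay}) and (\ref{local}) below, a box of side $O(\ell)$ gives this precision, so the computation takes polynomial time. This completes the proof of the main result.

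For $0<U\neq V$ one may instead combine this section with section~\ref{sec:strong}. Then (\ref{main}) holds in the setting of Ref.~\cite{ahufinger}, with one atom on each of $(4n+3)^2$ sites, a potential that acts on the bosons alone, and an inverse polynomial $J/V$.

\section{Spin glasses}
\label{sec:glass}

\subsection{Edwards-Anderson and Sherrington-Kirkpatrick models}

For $d_{\alpha\beta}=0$ and $S_\alpha=2\nu_\alpha-1$, the target is, up to a constant,
\begin{equation}
\frac14\sum_{\alpha<\beta}K_{\alpha\beta}S_\alpha S_\beta+\sum_\alpha B_\alpha S_\alpha ,
\end{equation}
with arbitrary fields $B_\alpha$ and fixed magnetization $2N_\textrm{T}/n-1$. We may draw the couplings and fields from any distribution and calculate the potential for each sample. In this way a planar mixture realizes the Edwards-Anderson model in any dimension with independent Gaussian couplings. It also realizes the infinite range model that served as a mean field approximation in Ref.~\cite{ahufinger}.

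The statement extends to nonzero temperature. Let $Z$ and $Z_\textrm{T}$ be the partition functions of $(\HF-E_0)/s$ and of $\HT$ at temperature $\vartheta$. The mixture has at most $|\Lambda|^N$ states, and $Z_\textrm{T}\ge e^{-\|\HT\|/\vartheta}$. Hence, for any target,
\begin{equation}
|\ln Z-\ln Z_\textrm{T}|\le\epsilon/\vartheta+|\Lambda|^Ne^{-1/(\epsilon\vartheta)}.
\end{equation}
For fixed $\vartheta$, polynomially bounded coefficients and $\epsilon=n^{-3}$, the right hand side vanishes as $n\to\infty$.

\subsection{Quantum spin glasses}

We can also remove the constraint on the magnetization and add quantum fluctuations. Consider
\begin{equation}
H_\textrm{spin}=\sum_{\alpha<\beta}\big(K^x_{\alpha\beta}\sigma^x_\alpha\sigma^x_\beta+K^z_{\alpha\beta}\sigma^z_\alpha\sigma^z_\beta\big)+\sum_\alpha\big(B^x_\alpha\sigma^x_\alpha+B^z_\alpha\sigma^z_\alpha\big).
\label{spin}
\end{equation}
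We make it diagonal in an enlarged set of modes, an idea also used in quantum chemistry \cite{luo}. Each spin gets one fermion and four modes $A_{\alpha k}$, $k=0,\dots,3$, with total occupation $N_\alpha$. The modes
\begin{equation}
A_{\alpha\uparrow}=\frac1{\sqrt2}\sum_k\cos\frac{k\pi}4\,A_{\alpha k},\qquad A_{\alpha\downarrow}=\frac1{\sqrt2}\sum_k\sin\frac{k\pi}4\,A_{\alpha k}
\end{equation}
are orthonormal. The operator
\begin{equation}
H_\textrm{pen}=\sum_\alpha\Big[(N_\alpha-1)^2+N_\alpha-A^\dagger_{\alpha\uparrow}A_{\alpha\uparrow}-A^\dagger_{\alpha\downarrow}A_{\alpha\downarrow}\Big]
\end{equation}
has the form (\ref{target}), up to a constant, and its eigenvalues are nonnegative integers. Its kernel has one fermion, $\uparrow$ or $\downarrow$, for each $\alpha$. The compressions of $2(\nu_{\alpha0}-\nu_{\alpha2})$ and $2(\nu_{\alpha1}-\nu_{\alpha3})$ to this kernel are $\sigma^z_\alpha$ and $\sigma^x_\alpha$.

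We insert these two expressions in (\ref{spin}), shifted as in section~\ref{sec:result}, and add $\lambda'H_\textrm{pen}$. By (\ref{crit}) with $\Psi=\E$, the resulting target reproduces $H_\textrm{spin}$ with accuracy $\lambda'^{-1/2}$ times a power of $X$. A polynomial $\lambda'$ suffices, so the conclusions (\ref{main}) hold for (\ref{spin}) with the same scaling of the lattice and of $s$. Up to a rotation, this family contains the $XY$ model with adjustable couplings, which simulates every local Hamiltonian with polynomial overhead \cite{zhou}.

\subsection{Complexity of the ground state energy}

Biamonte and Love proved that it is QMA-complete to find the ground state energy of (\ref{spin}), with polynomially bounded coefficients, to inverse polynomial precision \cite{biamonte}. Our construction is a polynomial time reduction from this problem, and we obtain the following consequence.

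{\it Fix rational $J,V,W>0$ and $U\neq0$. Given a square and atom numbers (in unary), and potentials bounded by $W$, it is QMA-complete to decide whether the ground state energy of (\ref{FBH}) is at most $E_1$ or at least $E_2$, where $E_2-E_1$ is at least inverse polynomial.}

Membership in QMA follows as in Ref.~\cite{cgw}. In the occupation basis $\HF$ is sparse, has efficiently computable entries and has polynomial norm, so phase estimation verifies the energy of a given state.

\section{Experimental insights}
\label{sec:exp}

The only site-dependent controls are the depths of $N=(4n+3)^2$ wells. Their number is of the same order as the $n^2$ coefficients of the target. Inverse polynomial precision in the depths is enough, since a perturbation of norm $s\delta$ changes the accuracy in (\ref{repr}) by $O(\delta)$.

All joint distributions of the $\nu_\alpha$ follow from counting fermions in the regions $\Lambda_\alpha$. For a spin glass, two independent preparations in the same potential give a sample of the replica overlap. Dynamics is reproduced as well: by (\ref{main}), an encoded state evolved for a time $\hbar t/s$ differs from the encoded target evolution by at most $(2+|t|)\epsilon$, up to a global phase.

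There are clear limitations. The temperatures and inverse times are of order $s$, and the exponent in $s\ge X^{-C}$ has not been optimized, so we do not claim that the scheme is practical at present. The potentials are designed, and the result says nothing about the phases of a mixture with independent random site energies. Finally, we have not addressed state preparation, which cannot be efficient for all ground states unless quantum computers solve all of QMA.

\section{Conclusions}
\label{sec:concl}

We have shown that an on-site potential controls the low energy Hamiltonian of a Fermi-Bose mixture completely within the class (\ref{target}), with a proven error and polynomial resources. Neither strong coupling nor a strong potential is needed. For all $J,V>0$ and $U\neq0$, one and the same planar mixture realizes:
\begin{itemize}
\item Fermionic systems - Anderson-Hubbard and $SU(k)$ Hubbard models in any dimension, Coulomb glasses, and interacting quantum percolation;
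\item Classical spin glasses - short and infinite range models, with or without fixed magnetization;
\item Quantum spin systems - spin glasses in a transverse field, and families whose ground state energy is QMA-complete.
\end{itemize}
It remains open whether local observables of short range targets can be reproduced with an energy unit that does not decrease with $n$.

\appendix

\section{Comparison of low energy sectors}
\label{app:crit}

The two facts proved here are variants of standard simulation lemmas \cite{bravyi,cmp}.

{\it 1. The criterion (\ref{crit}):}
Let $\iota$ be the inclusion of the range of $Q$, and $H_Q=\iota^\dagger H\iota\ge\Delta$. The map $Z=(\Psi,\iota)$ is within $\delta$ of the unitary $(\E,\iota)$, and so is invertible. Put $S=H'^{1/2}\oplus H_Q^{1/2}\ge1$. The operator $S^{-1}Z^\dagger HZS^{-1}-1$ has a block diagonal part and an off-diagonal part, each of norm at most $\delta$. Hence $H>0$ and $\|(Z^\dagger HZ)^{-1}-S^{-2}\|\le4\delta$. Since $\|H_Q^{-1}\|\le\delta$,
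\begin{equation}
H^{-1}=Z(Z^\dagger HZ)^{-1}Z^\dagger=\Psi H'^{-1}\Psi^\dagger+ZRZ^\dagger,\qquad\|R\|\le5\delta .
\end{equation}
The last term has norm at most $8\delta$. Replacing $\Psi$ by $\E$ costs at most $3\delta$, which gives $11\delta$ in total.

{\it 2. From (\ref{repr}) to (\ref{main}):}
Let $2\le H'\le\Gamma$ and $\Gamma\delta\le1/4$. By Weyl's inequality, as many eigenvalues of $H^{-1}$ as the dimension of the target space are at least $1/(2\Gamma)$, and the others lie in $(0,\delta]$. Let $\Pi$ project onto the first group, and put $Y=(1-\Pi)\E$. Multiplying (\ref{repr}) by $1-\Pi$ on the left and by $\E$ on the right gives $\|YH'^{-1}\|\le2\delta$. Thus $\|Y\|\le2\Gamma\delta$.

The isometry $\tilde\E=\Pi\E(1-Y^\dagger Y)^{-1/2}$ maps onto the range of $\Pi$, and $\|\tilde\E-\E\|\le\|Y\|+\|Y\|^2\le4\Gamma\delta$. It follows that $(\tilde\E^\dagger H\tilde\E)^{-1}=\tilde\E^\dagger H^{-1}\tilde\E$ is within $5\Gamma\delta$ of $H'^{-1}$. Therefore
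\begin{equation}
\|\tilde\E^\dagger H\tilde\E-H'\|\le10\Gamma^3\delta ,
\end{equation}
while all other eigenvalues of $H$ are at least $1/\delta$. Taking $\delta=X^{-C_*}$ and undoing the shift of $\HT$ proves the claim.

\section{Gap above the states with one atom per well}
\label{app:gap}

In the remaining appendices the atoms are distinguishable and move on all of $\mathbb{Z}^2$. Statistics and boundaries are restored at the end. With $N\ge2$ atoms and $N$ wells, the Hamiltonian is
\begin{equation}
H=\sum_ph_p+\sum_{p<q}u_{pq}\delta_{pq},\qquad h_p=h_0-D_p\sum_i|i\rangle\langle i|-E(D_p).
\end{equation}
Here $|i\rangle$ is the site of well $i$, and $\delta_{pq}$ projects onto $x_p=x_q$. We take $u_{pq}=U$ for different species and $u_{pq}=V$ for equal ones. Both binding energies are at least $B=-4J-E(D_1)>0$. It is understood that $\phi_i$ and $\hat\phi_i$ are those of the atom concerned.

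The operator $h_p$ is a rank $N$ perturbation of an operator that is at least $B$. It therefore has at most $N$ levels below $B$. The $\phi_i$ are orthonormal up to $\preceq\tau$, and $h_p\phi_i\preceq\tau$. So there are exactly $N$ such levels, all $\preceq\tau$, and their projector differs by $\preceq\tau^\eta$ from the projector $\Pi_p$ onto the $\hat\phi_i$. Thus $h_p\ge B(1-\Pi_p)$, up to $\preceq\tau^\eta$.

Let $P_{pq}$ project onto the states $\hat\phi_i\otimes\hat\phi_j$, $i\neq j$, of atoms $p$ and $q$. The operator
\begin{equation}
Y_{pq}=(1-\Pi_p)+(1-\Pi_q)+\delta_{pq}
\end{equation}
annihilates these states, because their supports are disjoint. A vector orthogonal to them is $\psi=\psi'+\psi''$, where $\psi'$ is a combination of the $\hat\phi_i\otimes\hat\phi_i$ and $\Pi_p\Pi_q\psi''=0$. We have $\langle\psi|Y_{pq}|\psi\rangle\ge\|\psi''\|^2+\|\delta_{pq}\psi\|^2$. Since $\hat\phi(0)$ is bounded below,
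\begin{equation}
\|\psi'\|\le C\|\delta_{pq}\psi'\|\le C\big(\|\delta_{pq}\psi\|+\|\psi''\|\big).
\end{equation}
Hence $Y_{pq}\ge C^{-1}(1-P_{pq})$. The $P_{pq}$ commute, and their product $P$ projects onto the states with one atom in each $\hat\phi_i$. Thus $\sum_{p<q}(1-P_{pq})\ge1-P$. Each $1-\Pi_p$ occurs $N-1$ times in $\sum_{p<q}Y_{pq}$, and we conclude that
\begin{equation}
H\ge\frac{\Delta_0}N(1-P)-R,\qquad R\preceq\tau^\eta,
\label{gap}
\end{equation}
with a constant $\Delta_0>0$.

\section{Estimates for two atoms}
\label{app:two}

{\it 1. The low levels:}
Let $H_{ij}$ be the Hamiltonian of two atoms when only the wells $i$ and $j$ are present. Primes distinguish the two atoms. We have
\begin{equation}
\chi_{ij}:=H_{ij}\,\phi'_i\otimes\phi''_j=-D'\phi'_i(j)\,|j\rangle\otimes\phi''_j-D''\phi''_j(i)\,\phi'_i\otimes|i\rangle+u\sum_x\phi'_i(x)\phi''_j(x)\,|x,x\rangle .
\label{chi}
\end{equation}
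If the wells are a distance $r\ge\ell$ apart, (\ref{decay}) gives
\begin{equation}
\|\chi_{ij}\|\le r^Ce^{-\gamma_-r},\qquad|\langle\chi_{ij}|\phi'_i\otimes\phi''_j\rangle|+|\langle\chi_{ij}|\phi'_j\otimes\phi''_i\rangle|\le r^Ce^{-2\gamma_-r}.
\label{chibounds}
\end{equation}
Now let the wells be neighbors. By (\ref{gap}) with $N=2$ and by (\ref{chibounds}), $H_{ij}$ has exactly two levels below $\Delta_0/4$. Let
\begin{equation}
\psi_{ij}=\phi'_i\otimes\phi''_j+\xi_{ij}
\end{equation}
be the projection of the product state onto these levels. Then $\|\xi_{ij}\|\le4\|\chi_{ij}\|/\Delta_0$, and $\psi_{ij},\psi_{ji}$ are orthonormal up to $\preceq\tau$. The matrix elements of $H_{ij}$ in this basis are $\langle\chi_{ij}|\psi_{ij}\rangle$ and $\langle\chi_{ij}|\psi_{ji}\rangle$. With (\ref{chibounds}) this proves the first bound in (\ref{twobounds}).

The reflection exchanges $\psi_{ij}$ and $\psi_{ji}$, so the eigenvectors are $\psi_{ij}\pm\psi_{ji}$. The ground state is positive by the Perron-Frobenius theorem, and is therefore the even one. The two matrix elements equal $(e_0+e_1)/2$ and $(e_0-e_1)/2$, up to $\preceq\tau^3$.

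{\it 2. Localization near the bond:}
Let $\rho(x)$ be the distance from $x$ to the segment joining the wells. We have $|x-i|+|x-j|\ge(\ell^2+4\rho^2)^{1/2}$. By (\ref{chi}), up to a remainder $\preceq\tau^{1+\eta}$, both atoms in $\chi_{ij}$ are within $\ell/8$ of the segment and of each other. We claim that
\begin{equation}
\textrm{the part of $\xi_{ij}$ in which an atom has $\rho\ge\ell/4$ is}\ \preceq\tau^{1+\eta}.
\label{local}
\end{equation}
We use Agmon's method \cite{agmon}. Let $f(x)=\exp[\theta\min\{(\rho(x)-\ell/8)_+,\ell/8\}]-1$ act on the first atom, and write $\xi=\xi_{ij}$. We have $H_{ij}\xi=H_{ij}\psi_{ij}-\chi_{ij}$ and $H_{ij}\psi_{ij}\preceq\tau^2$. For a small constant $\theta>0$ this implies $fH_{ij}\xi\preceq\tau$. Since $f$ vanishes on both wells and $u>0$,
\begin{eqnarray}
\tfrac12B\|f\xi\|^2\le\langle f\xi|H_{ij}|f\xi\rangle&=&\langle f\xi|fH_{ij}\xi\rangle+J\sum_{\langle xx'\rangle,y}[f(x)-f(x')]^2\,\xi(x,y)\xi(x',y)\nonumber\\
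&\le&\|f\xi\|\,\|fH_{ij}\xi\|+2J(e^\theta-1)^2\|(f+1)\xi\|^2 .
\end{eqnarray}
If $16J(e^\theta-1)^2\le B$, we get $f\xi\preceq\tau$. For $\rho\ge\ell/4$ the weight is $e^{\theta\ell/8}-1$. The same argument applies to the second atom, and (\ref{local}) follows.

{\it 3. Lower bound on the splitting:}
Put the wells at $i=(0,0)$ and $j=(\ell,0)$, and let $\psi_0>0$ and $\psi_1$ be the normalized eigenvectors. By the eigenvalue equation, the values of $\psi_0$ at two configurations that differ by one hop have ratio at most $C$. We call this the ratio bound.

Let $R=\lceil\sqrt\ell\rceil$, and let $\omega(x_2)=\cos(\pi x_2/2R)$ for $|x_2|\le R$ and zero otherwise. Let $\zeta\ge0$ be the normalized ground state of the second atom confined to the square of half side $R$ around $j$, extended by zero. Its energy is at most $C/\ell$ by (\ref{decay}). This gives $h''\zeta\le(C/\ell)\zeta$ pointwise, and also $D''\zeta(j)^2\ge B-C/\ell$. Define
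\begin{equation}
t_k(x,y)=\delta_{x_1,k}\,\omega(x_2)\zeta(y),\qquad S_k=\langle t_k|\psi_0\rangle>0 .
\end{equation}
For $0<k<k_*=\ell-R$, the first atom in $t_k$ meets neither a well nor the second atom. Hence, pointwise,
\begin{equation}
H_{ij}t_k\le-J(t_{k-1}+t_{k+1})+(2J\cosh\gamma'+C/\ell)\,t_k .
\end{equation}
The scalar product with $\psi_0$ gives $S_{k-1}+S_{k+1}\le2S_k\cosh\tilde\gamma$, with $\tilde\gamma=\gamma'+O(1/\ell)$. By the maximum principle, for $0\le k<k_*$,
\begin{equation}
S_k\ge S_0\,\frac{\sinh\tilde\gamma(k_*-k)}{\sinh\tilde\gamma k_*}\ge C^{-1}e^{-\gamma'\ell},
\end{equation}
where we used $S_0\ge\zeta(j)\psi_0(i,j)\ge C^{-1}$. The configurations in $t_k$ are at most $3R$ hops from $((k,0),j)$. The ratio bound thus gives $\psi_0((k,0),j)\ge e^{-\gamma_+\ell-C\sqrt\ell}$, and extends this to all $0\le k\le\ell$. Exchanging the roles of the atoms gives the same bound for $\psi_0(j,(k,0))$.

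These configurations form a path of $2\ell$ hops from $(i,j)$ through $(j,j)$ to $(j,i)$. At its two ends the function $\varphi=\psi_1/\psi_0$ is close to $1$ and to $-1$. We now use the ground state representation, with a sum over all hops,
\begin{equation}
e_1-e_0=J\sum_{\langle zz'\rangle}\psi_0(z)\psi_0(z')\,[\varphi(z)-\varphi(z')]^2 .
\end{equation}
As in the path method for Markov chains \cite{diaconis}, we keep only the hops on the path and apply the Cauchy-Schwarz inequality. The result is $e_1-e_0\ge(J/2\ell)\min_\textrm{path}\psi_0^2$, which is the second bound in (\ref{twobounds}).

\section{Estimates for many atoms}
\label{app:many}

Let $\Kc\subset(\mathbb{C}^N)^{\otimes N}$ be spanned by the assignments of the atoms to distinct wells. Let $\Phi_p$ map the basis vector $i$ of $\mathbb{C}^N$ to the state $\phi_i$ of atom $p$, and let $\Phi$ be the restriction of $\bigotimes_p\Phi_p$ to $\Kc$. We have $\Phi_p^\dagger\Phi_p=1+R_p$, where $R_p\preceq\tau$ is off-diagonal. In particular $\prod_p\|\Phi_p\|\le2$.

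For a family $\chi$ of two-atom states, we denote by $[\chi]$ the map obtained from $\Phi$ by replacing the state $\phi_i\otimes\phi_j$ of one pair of atoms with $\chi_{ij}$, and summing over the pairs. We set $\xi_{ij}=0$ if $i$ and $j$ are not neighbors, and define
\begin{equation}
\Psi=\Phi+[\xi].
\end{equation}
Each term in $H\Psi$ is a map on at most four atoms, tensored with the $\Phi_p$ of the others, which we call spectators. Its operator norm is at most a power of $N$ times the largest norm of the corresponding few-atom vectors, and there are polynomially many terms. The bounds below are therefore operator norm bounds.

{\it 1. The residual:}
In $h_p\phi_i=-D_p\sum_{j\neq i}\phi_i(j)|j\rangle$, we assign the term $j$ to the pair formed by $p$ and the atom in well $j$. This gives the exact identity $H\Phi=[\chi]$. The pairs that are not neighbors contribute $\preceq\tau^{\sqrt2}$.

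When $H$ acts on a term of $[\xi]$, the part $H_{ij}\xi_{ij}$ combines with $\chi_{ij}$ into $H_{ij}\psi_{ij}\preceq\tau^2$. The parts of $H$ that act only on spectators give a factor $\preceq\tau$, which multiplies $\xi_{ij}\preceq\tau$. There remain the other wells acting on $\xi_{ij}$, and the contact of the pair with a spectator. Every other well is at least $\ell$ away from the segment, so these terms are $\preceq\tau^{1+\eta}$ by (\ref{decay}) and (\ref{local}). Hence $H\Psi\preceq\tau^{1+\eta}$.

{\it 2. The energy:}
We write
\begin{equation}
\Psi^\dagger H\Psi=[\chi]^\dagger\Phi+[\chi]^\dagger[\xi]+[\xi]^\dagger H\Psi .
\end{equation}
The last term is $\preceq\tau^{2+\eta}$.

In the first term we expand the spectator overlaps $\bigotimes_r(1+R_r)$. At zeroth order the pair occupies the same two wells on both sides, and wells that are not neighbors give $\preceq\tau^{2\sqrt2}$ by (\ref{chibounds}). At first order one spectator changes its well. An atom of the pair must then occupy a third well $k\neq i,j$ on the right. The overlap of $\chi_{ij}$ with such a product state is $\preceq\tau^{1+\eta}$, by localization for neighbors and by (\ref{chibounds}) otherwise. Together with $R_r$ this gives $\preceq\tau^{2+\eta}$. All higher orders sum to $\preceq\tau^3$.

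In the second term both factors are $\preceq\tau$. At a cost $\preceq\tau^{2+\eta}$ we may therefore keep only neighboring pairs and impose three cutoffs. Spectators are closer than $\ell/4$ to their wells, the atoms of a pair are closer than $\ell/4$ to its segment, and the atoms of $\chi_{ij}$ are closer than $\ell/4$ to each other. Consider now a term with $\chi_{ij}$ on the left and $\xi_{i'j'}$ on the right, where $i\notin\{i',j'\}$. On the right, one atom is within $\ell/4$ of $i$, and all others are farther than $3\ell/4$ from $i$. On the left, an atom within $\ell/4$ of $i$ belongs to the pair, so its partner is within $\ell/2$ of $i$. The supports are disjoint, and the same holds if $j\notin\{i',j'\}$. Only terms with the same bond survive, and their spectators must coincide.

Up to $\preceq\tau^{2+\eta}$, the operator $\Psi^\dagger H\Psi$ is thus a sum over bonds, with diagonal elements $\langle\chi_{ij}|\psi_{ij}\rangle$ and exchange elements $\langle\chi_{ij}|\psi_{ji}\rangle$. By Appendix~\ref{app:two} it equals
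\begin{equation}
\sum_{\langle ij\rangle}\Big[\frac{e_0+e_1}2-\frac{e_1-e_0}2\,\mathcal{P}_{ij}\Big],
\end{equation}
where $\mathcal{P}_{ij}$ exchanges the atoms in wells $i$ and $j$, and $e_{0,1}$ are the levels for their species.

{\it 3. Statistics and boundaries:}
All these maps commute with the permutations of identical atoms, so the bounds survive the restriction to the physical sector. There $\mathcal{P}_{ij}$ equals $1$ for two bosons, $-1$ for two fermions, and $F_i^\dagger F_j+h.c.$ for a mixed pair. This gives $H_\textrm{pair}$ with the values (\ref{pairdef}).

Finally, $H_\textrm{wells}$ is the compression of $H$ to $\Lambda$. Restricting $\Psi$ to $\Lambda$ changes it by $\preceq\tau^{1+\eta}$, by (\ref{decay}) and (\ref{local}). Since $H\preceq1$, this changes $H\Psi$ by $\preceq\tau^{1+\eta}$ and $\Psi^\dagger H\Psi$ by $\preceq\tau^{2+2\eta}$. We also have $\Psi-\E\preceq\tau^\eta$, and (\ref{gap}) is preserved by the compression. This proves (\ref{wells}).

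\end{document}
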